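# Losing the order costs O(1) bits: optimal codes over sets for DNA storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Lenz, Siegel, Wachter-Zeh and Yaakobi, data is stored as an unordered set of $M$ binary strands of length $L$. The optimal redundancy for correcting $t$ substitutions was known to lie between about $t\log(ML)$ and $2t\log(ML)$, and the factor 2 was open even for $t=1$. We prove that it equals $t\log(ML)+O(1)$ for every fixed $t$ when $M\le 2^{\beta L}$ and $\beta<1/2$. More generally, in this range the unordered and ordered versions of a channel with boundedly many edits have the same optimal redundancy up to an additive constant. For every $\beta<1$ we improve the leading term of the best known upper bounds for substitutions and for deletions. This answers a question of Wei and Schwartz. All our results are existence results.

## 1. The model and previous results

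Logarithms are binary. Let $\Sigma$ be an alphabet of fixed size $q\ge2$, let $V=\Sigma^L$, and let $\mathcal X$ be the family of $M$-subsets of $V$. The elements of a stored set are called *strands*. Asymptotic statements are for $L\to\infty$. Implied constants may depend on the fixed parameters, but not on $M$ or $L$.

A channel is a relation $X\to Y$ between tuples $X=(x_1,\dots,x_M)\in V^M$ and $Y=(y_1,\dots,y_M)\in(\Sigma^*)^M$. We call it **$K$-local** if it has three properties.

- **(L1)** If $X\to Y$, then $\sum_i \mathrm{ed}(x_i,y_i)\le K$, where $\mathrm{ed}$ counts insertions, deletions and substitutions.
- **(L2)** The relation is preserved when $X$ and $Y$ are permuted in the same way.
- **(L3)** The relation is preserved when $x_i$ and $y_i$ are both replaced by the same arbitrary word of $V$.

In the *ordered* version of the channel, the receiver sees $Y$. In the *set* version, the input is $\{x_1,\dots,x_M\}\in\mathcal X$, and the receiver sees only the set $\{y_1,\dots,y_M\}$, without multiplicities. Two distinct inputs are *confusable* if they have a common output. A *code* is a family of inputs with no confusable pair. The optimal redundancies are

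$$r^{\rm set}=\log\binom{q^L}{M}-\log\max|\mathcal C|,\qquad r^{\rm ord}=\log q^{ML}-\log\max|B|,$$

where $\mathcal C$ ranges over set codes and $B$ over ordered codes.

The standard channels are the following.

- $\mathrm{Sub}_K$ makes at most $K$ substitutions in total. Its set version is the sliced channel of [3].
- $(s,t,\epsilon)_{\mathbb T}$ loses at most $s$ strands and alters at most $t$ others, each by at most $\epsilon$ errors of type $\mathbb T$ [1,2]. We write $\mathbb S$ for substitutions (denoted $\mathcal H$ in [1]) and $\mathbb D$ for deletions. For $s=0$ this channel is $t\epsilon$-local. For $s>0$ we define $r^{\rm set}$ in the same way.

**Previous results.** Let $q=2$ and $M=2^{\beta L}$, and fix $s,t,\epsilon$.

The paper [1] introduced the model. For $(0,t,1)_{\mathbb S}$ it gave a lower bound of about $t\log L$ (its Theorem 1) and codes of redundancy $2tL$. The journal version [2, Theorems 3 and 7] proved, up to lower-order terms,

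$$sL+t\log M+t\epsilon\log L\ \le\ r^{\rm set}\big((s,t,\epsilon)_{\mathbb S}\big)\ \le\ sL+(s+2t)\log M+2t\epsilon\log L. \tag{1}$$

Sima, Raviv and Bruck [3] proved $r^{\rm set}(\mathrm{Sub}_K)\le 2K\log(ML)+3$. They also showed that the loss of order changes the redundancy by at most a constant *factor*. The efficient constructions in [3,4,5] have larger redundancy than these existence bounds.

For deletions, Wei and Schwartz [5, Theorem 15] proved the lower bound, and [2, Theorem 4] the upper bound, in

$$\lfloor t/2\rfloor\log M-O(1)\ \le\ r^{\rm set}\big((0,t,\epsilon)_{\mathbb D}\big)\ \le\ t\log M+O(\log L). \tag{2}$$

Wei and Schwartz asked whether, for $t\ge2$, deletion codes can have less redundancy than the substitution lower bound $t\log M+t\epsilon\log L$. They also settled the case of unboundedly many substitutions per strand, where the answer is $(s+2t)L+O(1)$. To our knowledge these are the best previous bounds.

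## 2. New results

Let $A_q(n,d)$ be the largest size of a $q$-ary block code of length $n$ and minimum Hamming distance at least $d$.

**Theorem 1.** Let $M,L,K\ge1$ and $0<z<1$, and put
$$\gamma=\frac{(1+(q-1)z)^2}{q\,(1+(q-1)z^2)}.$$
There is a set code $\mathcal C$ for $\mathrm{Sub}_K$ with
$$|\mathcal C|\ \ge\ z^{4K}\,\big(1-M^2z^{-2K}\gamma^L\big)\,\frac{A_q(ML,2K+1)}{M!}.$$

**Theorem 2.** Fix $q$, $K$ and $\beta<1/2$, and let $M\le q^{\beta L}$. Every $K$-local channel satisfies
$$r^{\rm set}=r^{\rm ord}+O(1).$$

**Corollary 3.** Let $q=2$, fix $t,\epsilon\ge1$ and $\beta<1/2$, and let $M\le2^{\beta L}$.

- **(a)** If $M\ge t$, then both $\mathrm{Sub}_t$ and $(0,t,1)_{\mathbb S}$ have $r^{\rm set}=t\log(ML)+O(1)$.
- **(b)** If $M\ge L^\epsilon$, then $(0,1,\epsilon)_{\mathbb S}$ has $r^{\rm set}=\log M+\epsilon\log L+O(1)$.

The condition $\beta<1/2$ covers all the experiments tabulated in [2], which have $\beta<0.08$. Parts (a) and (b) of the next theorem hold for every $\beta<1$.

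Call errors *visible* if every altered strand changes its length. Examples are deletions only, insertions only, and one insertion or deletion per strand.

**Theorem 4.** Fix $q,t,\epsilon$ and $0<\beta<1$, and let $M=\lfloor q^{\beta L}\rfloor$. Put $c_4=1$, and $c_d=d-3+\frac1{d-2}$ for all other $d\ge3$.

- **(a)** For any mixture $\mathbb T$ of edit types, $r^{\rm set}((0,t,\epsilon)_{\mathbb T})\le(c_{2t+1}+o(1))\log M$.
- **(b)** For visible errors and $t\ge2$, $r^{\rm set}((0,t,\epsilon)_{\mathbb T})\le(c_{t+1}+o(1))\log M$.
- **(c)** For $q=2$ and $\beta<1/2$, $r^{\rm set}((1,t,\epsilon)_{\mathbb S})\le L+(c_{2t+2}+o(1))\log M$.

Since $c_{t+1}<t$, part (b) answers the question of Wei and Schwartz affirmatively for every $t\ge2$.

The table compares the binary bounds, omitting lower-order terms.

| Channel | Lower bound | Previous upper bound | New upper bound | Range |
|---|---|---|---|---|
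| $\mathrm{Sub}_t$, $(0,t,1)_{\mathbb S}$ | $t\log ML$ | $2t\log ML$ | $t\log ML$ (tight) | $\beta<1/2$ |
| $(0,1,\epsilon)_{\mathbb S}$ | $\log ML^\epsilon$ | $2\log ML^\epsilon$ | $\log ML^\epsilon$ (tight) | $\beta<1/2$ |
| $(0,t,\epsilon)_{\mathbb S}$ | $t\log M$ | $2t\log M$ | $(2t-2+\frac1{2t-1})\log M$ (tight for $t=1$) | $\beta<1$ |
| $(0,t,\epsilon)_{\mathbb D}$, $t=2,3$ | $\log M$ | $t\log M$ | $\log M$ (tight) | $\beta<1$ |
| $(0,t,\epsilon)_{\mathbb D}$, $t\ge4$ | $\lfloor t/2\rfloor\log M$ | $t\log M$ | $(t-2+\frac1{t-1})\log M$ | $\beta<1$ |
| $(1,1,\epsilon)_{\mathbb S}$ | $L+\log M$ | $L+3\log M$ | $L+\log M$ (tight) | $\beta<1/2$ |

**Method.** Suppose the decoder had an ordered list of noisy copies of the strands. It could use the list to put the received strands in order and then decode a block code. The list is long, but its *distribution* changes by only a bounded factor when the stored set is replaced by a confusable one. Lemma 5 shows that side information with this property can be removed at a cost of $O(1)$ bits.

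The aim of letting the data index itself comes from robust indexing [4], although our mechanism is different. Theorem 4 also uses the nonbinary codes of [6,7].

## 3. Removing side information

Write $\alpha(G)$ for the independence number of a graph $G$.

**Lemma 5.** Let $G$ be a finite graph, $\Omega$ a finite set, and $\Lambda\ge1$. Suppose each vertex $v$ has a probability distribution $P_v$ on $\Omega$, and that
$$P_u(\omega)\le\Lambda P_v(\omega)\quad\text{for all adjacent }u,v\text{ and all }\omega\in\Omega.$$
For each $\omega$, let $I_\omega$ be an independent set of $G$. Then
$$\alpha(G)\ \ge\ \frac1\Lambda\sum_{\omega\in\Omega}\ \sum_{v\in I_\omega}P_v(\omega).$$

The hypothesis is that of pure differential privacy [8]. The proof uses correlated sampling [9,10], much as in the construction of tilings with small boundary [11]. Permutation-symmetric tilings are studied in [12].

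*Proof.* Draw independent pairs $(\omega_n,\tau_n)$, $n\ge1$, uniformly from $\Omega\times[0,1)$. Say that step $n$ *captures* $v$ if $\tau_n<P_v(\omega_n)$. Let $n(v)$ be the first step that captures some vertex of the closed neighbourhood $N[v]$. It is almost surely finite. *Keep* $v$ if step $n(v)$ captures $v$ itself and $v\in I_{\omega_{n(v)}}$.

Suppose adjacent vertices $u,v$ are both kept. Step $n(v)$ captures $v\in N[u]$, so $n(u)\le n(v)$. By symmetry $n(u)=n(v)$. Then $u$ and $v$ lie in the same $I_\omega$, a contradiction. So the kept vertices form an independent set.

The pair drawn at step $n(v)$ is uniform conditioned on capturing some vertex of $N[v]$. Hence
$$\Pr[v\text{ is kept}]=\frac{\sum_{\omega:\,v\in I_\omega}P_v(\omega)}{\sum_\omega\max_{u\in N[v]}P_u(\omega)}\ \ge\ \frac1\Lambda\sum_{\omega:\,v\in I_\omega}P_v(\omega).$$
Summing over $v$ proves the lemma. ∎

## 4. Proof of Theorem 1

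Let $d_H$ denote Hamming distance, both on $V$ and on $V^M=\Sigma^{ML}$. Let $G$ be the confusability graph on those $S\in\mathcal X$ whose strands have pairwise distance greater than $2K$.

**Step 1: the side information.** Let $S,T$ be adjacent in $G$. Two strands of $S$ cannot have the same image under the channel, and neither can two strands of $T$. A common output therefore gives a bijection $f:S\to T$ with
$$\sum_{x\in S}d_H(x,f(x))\le2K. \tag{3}$$

Take $\Omega=V^M$. For $C=(c_1,\dots,c_M)\in\Omega$ define
$$W(C\mid X)=\frac{z^{2d_H(X,C)}}{(1+(q-1)z^2)^{ML}},\qquad P_S(C)=\frac1{M!}\sum_{X\text{ an ordering of }S}W(C\mid X).$$
Here $W$ is a memoryless $q$-ary symmetric channel, so $P_S$ is a probability distribution. By (3), $f$ maps the orderings of $S$ bijectively to those of $T$, and moves each by distance at most $2K$. Hence $P_T(C)\le z^{-4K}P_S(C)$.

**Step 2: the independent sets.** Say that $X\in V^M$ is *aligned* with $C$ if
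$$d_H(x_i,c_j)>d_H(x_i,c_i)+2K\quad\text{for all }i\ne j.$$
If $X$ and $X'$ are both aligned with $C$, then
$$d_H(x_i,x'_j)\le2K\ \Longrightarrow\ i=j. \tag{4}$$
Indeed, if $i\neq j$ and $d_H(x_i,x'_j)\le 2K$, then
$$d_H(x_i,c_i)+2K<d_H(x_i,c_j)\le2K+d_H(x'_j,c_j).$$
So $d_H(x_i,c_i)<d_H(x'_j,c_j)$. Exchanging the roles of $x_i$ and $x'_j$ gives the opposite inequality, a contradiction.

Taking $X'=X$ in (4) shows that an aligned tuple is an ordering of a vertex of $G$. Also by (4), each set has at most one ordering aligned with $C$.

Let $B\subseteq\Sigma^{ML}$ be a block code of distance at least $2K+1$ and size $A_q(ML,2K+1)$. Let $I_C$ consist of the underlying sets of those $X\in B$ that are aligned with $C$.

Suppose two members of $I_C$, coming from $X\ne X'$, are adjacent. By (3) and (4), $f(x_i)=x'_i$ for all $i$. Then $d_H(X,X')\le2K$, which is impossible in $B$. So $I_C$ is independent, and Lemma 5 gives
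$$\alpha(G)\ge\frac{z^{4K}}{M!}\sum_{X\in B}g(X),\qquad\text{where }\ g(X)=\sum_{C:\ X\text{ aligned with }C}W(C\mid X). \tag{5}$$

**Step 3: alignment is likely.** Identify $\Sigma$ with $\mathbb Z_q$. Averaging over translates of $B$, we may assume $\sum_{X\in B}g(X)\ge|B|\cdot\mathbb E\,g(X)$, where $X$ is uniform in $V^M$.

Let $X$ be uniform and draw $C$ from $W(\cdot\mid X)$. For $i\ne j$, the word $c_j$ is uniform and independent of $(x_i,c_i)$. Therefore
$$\mathbb E\,z^{\,d_H(x_i,c_j)-d_H(x_i,c_i)}=\Big(\frac{1+(q-1)z}{q}\Big)^L\Big(\frac{1+(q-1)z}{1+(q-1)z^2}\Big)^L=\gamma^L.$$
By Markov's inequality, the pair $(i,j)$ violates alignment with probability at most $z^{-2K}\gamma^L$. A union bound gives $\mathbb E\,g(X)\ge1-M^2z^{-2K}\gamma^L$. Substituting in (5) proves the theorem. ∎

**Consequences.** Let $M\le q^{\beta L}$ with $\beta<1/2$. Since $\gamma\to1/q$ as $z\to0$, there are constants $z$ and $c>0$ with $q^{2\beta}z^{-2c}\gamma<1$. Using $|\mathcal X|\le q^{ML}/M!$, we get, uniformly for all $K\le cL$,
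$$r^{\rm set}(\mathrm{Sub}_K)\le r^{\rm ord}(\mathrm{Sub}_K)+4K\log(1/z)+o(1). \tag{6}$$
For $q=2$, shortened BCH codes give $r^{\rm ord}(\mathrm{Sub}_K)\le K\lceil\log(ML+1)\rceil$. So redundancy $K\log(ML)+O(K)$ is achievable even when $K$ grows in this range.

The constants are moderate. Take $q=2$, $L=300$, $M=2^{24}$ and $z=1/3$, so that $\gamma=4/5$. For $K\le10$, Theorem 1 gives redundancy below $39.4K$ bits, whereas $2K\log(ML)>64.4K$.

## 5. Side information for edit errors and every $\beta<1$

For $\beta>1/2$, a typical set contains strands that the channel can merge. The bijection (3) may then fail to exist, so we need different side information.

### 5.1 Preliminaries

Let $\Gamma$ be the graph on $V$ in which two distinct words are adjacent if one arises from the other by one deletion followed by one insertion. Its path metric is
$$\rho(x,y)=L-\mathrm{LCS}(x,y),$$
where LCS is the length of a longest common subsequence. Each edit destroys at most one symbol of $x$, so $\rho(x,y)\le\mathrm{ed}(x,y)$. From now on, distances between words of $V$ refer to $\rho$ unless stated otherwise.

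A ball of integer radius $r\le L$ has at most
$$b_r:=\binom Lr^2q^r$$
elements: choose the deleted positions, the inserted positions and the inserted symbols.

Call $S,T\in\mathcal X$ **$D$-close** if $|T\setminus S|\le D$ and every strand of either set is within distance $D$ of a strand of the other.

*Confusable sets of a $K$-local channel are $2K$-close.* Indeed, every strand of one set has the same image as some strand of the other, and two strands with the same image are within distance $2K$. Moreover, a strand of $T\setminus S$ is either altered or is the image of an altered strand of $S$. There are at most $K$ strands of each kind.

Fix $\beta<1$ and let $M\le q^{\beta L}$. Let $k$ be the least positive integer with $(k+1)\beta<k$. In particular, $k=1$ when $\beta<1/2$. For a small enough constant $\eta>0$, the radius $R=\lfloor\eta L\rfloor$ satisfies
$$q^L\,b_R^{\,k+1}\,(M/q^L)^{k+1}\le q^{-\Omega(L)}. \tag{7}$$

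Call $S\in\mathcal X$ **sparse** if every ball of radius $R$ contains at most $k$ of its strands. A uniformly random $S$ contains $k+1$ given distinct words with probability at most $(M/q^L)^{k+1}$. By (7) and a union bound, a fraction $1-o(1)$ of all sets are sparse.

### 5.2 Localization

**Proposition 6.** Fix $D$ and let $L$ be large. Let $\Omega$ be the family of nonempty subsets of $V$. One can define

- for each $C\in\Omega$, a family of disjoint subsets of $V$, called the *cells* of $C$,
- a relation "$S$ *fits* $C$" between sparse sets $S$ and elements $C\in\Omega$, and
- for each sparse $S$, a probability distribution $P_S$ on $\Omega$,

so that the following hold with $\Lambda=O(1)$.

1. If $S,T$ are $D$-close, then $P_T(C)\le\Lambda P_S(C)$ for all $C$.
2. If $C$ is drawn from $P_S$, then $S$ fits $C$ with probability at least $1-2q^{-L}$.
3. If $S$ fits $C$, then the ball of radius $D$ around each strand of $S$ lies inside one cell, and every cell contains between $1$ and $k$ strands of $S$.

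*Proof.* Put $a=\lfloor R/(5k^2)\rfloor$, $\mu=q^{-2L}$ and $\theta=q^{-4L/a}$. Since $a=\Theta(L)$, the number $\theta$ is bounded below by a positive constant.

Call the elements of $C$ *centres*. For $S\subseteq V$, let $\kappa(S,C)$ be the least size of an edge set $F$ of $\Gamma$ such that every element of $S$ is connected to some centre in the graph $(V,F)$. Define
$$P_S(C)\ \propto\ \mu^{|C|}\,\theta^{\kappa(S,C)}.$$
This is an instance of the exponential mechanism [13].

Say that a sparse set $S$ fits $C$ if every strand is within distance $ka$ of a centre and every centre is within distance $ka$ of a strand. The cells of $C$ are the connected components of the subgraph of $\Gamma$ induced on
$$U=\{v\in V:\rho(v,C)\le ka+D\}.$$

*Property 1.* Join each of the at most $D$ strands of $T\setminus S$ to $S$ by a path of length at most $D$. This gives $\kappa(T,C)\le\kappa(S,C)+D^2$, and the same holds with $S$ and $T$ exchanged. So each weight, and also the normalizing sum, changes by a factor of at most $\theta^{-D^2}$. We may take $\Lambda=\theta^{-2D^2}$.

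*Property 2.* Call $C$ *stable* if both of the following hold.

- (i) No $v\in V\setminus C$ satisfies $\kappa(S,C\cup\{v\})\le\kappa(S,C)-a$.
- (ii) No $v\in C$ with $C\ne\{v\}$ satisfies $\kappa(S,C\setminus\{v\})=\kappa(S,C)$.

If $v$ violates (i), then
$$P_S(C)\le\mu^{-1}\theta^aP_S(C\cup\{v\})=q^{-2L}P_S(C\cup\{v\}).$$
If $v$ violates (ii), then $P_S(C)=q^{-2L}P_S(C\setminus\{v\})$. For fixed $v$, adding $v$ and removing $v$ are injective operations on the sets $C$ concerned. Summing over $C$ and then over the $q^L$ choices of $v$ shows that $C$ is unstable with probability at most $2q^{-L}$.

It remains to show that $S$ fits every stable $C$. Take an optimal edge set $F$. By minimality, $(V,F)$ is a forest and no component contains two centres. Root each component that contains a centre at that centre. Every strand lies in one of these rooted trees. By (ii), every rooted tree contains a strand.

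For a vertex $v$ of a rooted tree, let $S_v$ be the set of strands among the descendants of $v$, including $v$ itself. We claim:
$$\text{if }u\text{ is the ancestor }a\text{ levels above }v,\text{ then }|S_u|>|S_v|. \tag{8}$$
Otherwise $S_u=S_v$. Delete the $a$ edges between $u$ and $v$, and make $v$ a new centre. A strand whose path to the root used a deleted edge lies in $S_u=S_v$, so it is still connected to $v$. This contradicts (i) and proves (8).

Let $x$ be a strand of maximum depth, and suppose its depth is at least $ka$. Let $u$ be its ancestor $ka$ levels up. Applying (8) $k$ times gives $|S_u|\ge k+1$. By the choice of $x$, all of $S_u$ lies within distance $ka\le R$ of $u$. This contradicts sparsity. So all strands have depth less than $ka$. Since every rooted tree contains a strand, $S$ fits $C$.

*Property 3.* Let $S$ fit $C$. The ball of radius $D$ around a strand is connected and contained in $U$, so it lies in one cell.

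Every point of $U$ is joined to a nearest centre by a shortest path, which stays in $U$. So each cell contains a centre. It then contains the ball of radius $ka$ around that centre, and hence a strand.

For the upper bound, note that every point of $U$ is within distance $2ka+D$ of a strand. Form a graph on $S$ by joining strands at distance at most $\ell=4ka+2D+1$. Two strands in the same cell are connected in this graph: follow a path between them in the cell, and replace each interior vertex by a strand within distance $2ka+D$.

If a cell contained more than $k$ strands, this graph would have a connected set of exactly $k+1$ strands. These would lie in a ball of radius
$$k\ell\le\tfrac45R+k(2D+1)\le R,$$
contradicting sparsity. ∎

## 6. Proofs of Theorem 2 and Corollary 3

Here $\beta<1/2$, so $k=1$. Also $M^2=o(q^L)$, which gives $|\mathcal X|=(1-o(1))\,q^{ML}/M!$.

### 6.1 The bound $r^{\rm set}\le r^{\rm ord}+O(1)$

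Let $B\subseteq V^M$ be an ordered code of maximum size.

**Almost all of $B$ consists of orderings of sparse sets.** Choose greedily a set $E\subseteq V$ with pairwise distances greater than $2K$ and $|E|\ge q^L/b_{2K}$. Fix positions $i<j$ and words $v,v'\in V$, possibly equal. Let $B'$ be the set of $X\in B$ with $(x_i,x_j)=(v,v')$. Form $B''$ by replacing these two entries, in each tuple of $B'$, by every pair in $E^2$.

We claim that $B''$ is an ordered code. If two of its tuples have a common output, they agree in positions $i$ and $j$ by the choice of $E$. By (L3), the corresponding tuples of $B'$ also have a common output, so the remaining positions agree too.

Since $B$ has maximum size, $|B'|\,|E|^2\le|B|$. There are at most $M^2q^Lb_R^2$ choices of $(i,j,v,v')$ with $v,v'$ in a common ball of radius $R$. So the fraction of tuples in $B$ that are not orderings of sparse sets is at most
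$$M^2q^{-L}b_R^2\,b_{2K}^2=o(1),$$
by (7) and $b_{2K}=L^{O(1)}$.

**Transferring $B$ to sets.** Let $G$ be the confusability graph on sparse sets, and apply Proposition 6 with $D=2K$. Fix a numbering of the cells of each $C$. If $S$ fits $C$, then there are exactly $M$ cells, each containing one strand. For a permutation $\pi$ of $\{1,\dots,M\}$, let $X_{C,\pi}(S)$ be the ordering of $S$ whose $i$th entry lies in cell $\pi(i)$. Put
$$I_{C,\pi}=\{S:\ S\text{ fits }C\text{ and }X_{C,\pi}(S)\in B\}.$$

This set is independent. To see this, suppose $S,T\in I_{C,\pi}$ have a common output, and let $X,X'\in B$ be their orderings. By (L2), $X\to Y$ and $X'\to Y'$ for tuples $Y,Y'$ with the same underlying set. Each $y_i$ equals some $y'_j$. Then $\rho(x_i,x'_j)\le2K$, so $x_i$ and $x'_j$ lie in the same cell, and $i=j$. Thus $Y=Y'$. Since $B$ is an ordered code, $X=X'$ and $S=T$.

Apply Lemma 5 with side information $(C,\pi)$, where $C$ is drawn from $P_S$ and $\pi$ is uniform and independent of $C$. Given any $C$ that $S$ fits, $X_{C,\pi}(S)$ is a uniformly random ordering of $S$. Therefore
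$$\alpha(G)\ge\frac{1-2q^{-L}}{\Lambda}\sum_{S\text{ sparse}}\frac{\#\{\text{orderings of }S\text{ in }B\}}{M!}=\frac{1-o(1)}{\Lambda}\cdot\frac{|B|}{M!}.$$
Hence $r^{\rm set}\le r^{\rm ord}+\log\Lambda+o(1)$.

### 6.2 The bound $r^{\rm ord}\le r^{\rm set}+O(1)$

Let $\mathcal C$ be a set code of maximum size. For a given $S$, at most $(Mq^L)^{2K}\le q^{4KL}$ sets $T$ satisfy $|T\setminus S|\le 2K$. A greedy choice therefore gives
$$|\mathcal C|\ge q^{-4KL}|\mathcal X|. \tag{9}$$

Call a strand *crowded* if another strand of the same set is within distance $2K$. Call an entry of a tuple *late* if an earlier entry is within distance $4K$.

In any ordering of a set, a crowded entry that is not late has a late entry within distance $2K$. Two entries that are not late cannot share such a neighbour, since they would be within distance $4K$ of each other. So the number of crowded strands is at most twice the number of late entries.

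Fix an integer $u$ with $u(1-2\beta)>4K$. In a uniformly random tuple, each entry is late with conditional probability at most $Mb_{4K}/q^L$, given the earlier entries. So the probability of at least $u$ late entries is at most
$$\binom Mu\Big(\frac{Mb_{4K}}{q^L}\Big)^u\le\Big(\frac{M^2b_{4K}}{q^L}\Big)^u=o(q^{-4KL}).$$
By (9), for large $L$ at least half of the sets in $\mathcal C$ have fewer than $2u$ crowded strands.

Take all orderings of these sets, at least $M!\,|\mathcal C|/2$ tuples in total. Suppose two of them, $X$ and $X'$, have a common ordered output. They are orderings of the same set, because $\mathcal C$ is a set code. Also $\rho(x_i,x'_i)\le2K$ for every $i$, so they differ only by a permutation of the crowded strands.

Each tuple is thus confusable with fewer than $(2u)!$ others. A greedy choice gives an ordered code of size at least $M!\,|\mathcal C|/(2\,(2u)!)$. This completes the proof of Theorem 2. ∎

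### 6.3 Proof of Corollary 3

By Theorem 2 it suffices to determine $r^{\rm ord}$ up to $O(1)$.

(a) For both channels every input has at least $\binom MtL^t\ge(ML/t)^t$ outputs, all in $V^M$. Sphere packing gives the lower bound. A shortened BCH code of length $ML$ and distance at least $2t+1$ works for both channels, and has redundancy at most $t\lceil\log(ML+1)\rceil$.

(b) Every input has at least $M\binom L\epsilon$ outputs, which gives the lower bound. For the upper bound we use a tensor-product construction [14].

Let $m=\epsilon\lceil\log(L+1)\rceil$. Let $\sigma:\mathbb F_2^L\to\mathbb F_2^m$ be a BCH syndrome map, which is linear and injective on words of weight at most $\epsilon$. Put $n=\max(m,\lceil\log M\rceil)$, so that $n=\log M+O(1)$. View $\mathbb F_2^m$ as a subspace of $\mathbb F_{2^n}$, and choose distinct $\lambda_1,\dots,\lambda_M\in\mathbb F_{2^n}$. Take a largest class of tuples on which the pair
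$$\Big(\sum_i\sigma(x_i),\ \sum_i\lambda_i\sigma(x_i)\Big)$$
is constant. Its redundancy is at most $m+n$.

An error $e\ne0$ of weight at most $\epsilon$ in strand $i$ changes this pair by $(\sigma(e),\lambda_i\sigma(e))$. Since $\sigma(e)\ne0$, the change determines both $e$ and $i$. ∎

## 7. Proof of Theorem 4

We apply Proposition 6 and treat the content of each cell as one symbol. Given $D$, put $Q=(kb_D)^k=L^{O(1)}$. Let $N(d)$ be the least number of block codes of distance at least $d$ that partition $\{0,\dots,Q-1\}^M$.

**Lemma 7.** Let $G$ be a graph on a family $\mathcal F$ of sparse sets. Suppose that adjacent sets are $D$-close. Suppose also that whenever two adjacent sets fit the same $C$, they differ in fewer than $d$ cells of $C$. Then $\alpha(G)\ge(1-o(1))\,|\mathcal F|/(\Lambda N(d))$.

*Proof.* Form a graph $H$ on the nonempty subsets of $V$ of size at most $k$. Join two distinct subsets if every element of either is within distance $D$ of an element of the other. A vertex and all its neighbours are subsets of one set of at most $kb_D$ words. So closed neighbourhoods have size at most $Q$, and $H$ has a proper colouring $\chi$ with colours $0,\dots,Q-1$.

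If $S$ fits $C$, then $C$ has at most $M$ cells. List the colours $\chi(S\cap Z)$ over the cells $Z$ in a fixed order, and pad with zeros. This gives a word $w_C(S)$ of length $M$.

Let adjacent sets $S,T$ both fit $C$. By $D$-closeness and Property 3, for each cell $Z$ the sets $S\cap Z$ and $T\cap Z$ are equal or adjacent in $H$. They therefore have the same colour only if they are equal. It follows that
$$1\le d_H(w_C(S),w_C(T))<d.$$

Let $B_1,\dots,B_{N(d)}$ be a partition into codes of distance at least $d$. Each family $I_{C,j}=\{S\in\mathcal F: S\text{ fits }C,\ w_C(S)\in B_j\}$ is independent. Apply Lemma 5 with side information $(C,j)$, where $C$ is drawn from $P_S$ and $j$ is uniform and independent of $C$. ∎

**Lemma 8.** For fixed $d\ge3$ and $M=\lfloor q^{\beta L}\rfloor$, we have $\log N(d)\le(c_d+o(1))\log M$.

*Proof.* Because $Q$ grows with $L$, we use the following two finite statements.

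- **Yekhanin and Dumer [6, Theorem 5].** If $p>d-3$ and $m>(d-3)!$ are primes, there is a linear code over $\mathbb F_p$ of length $p^m$, distance at least $d$, and codimension at most $(d-3)m+\lceil m/(d-2)\rceil+1$.
- **Yekhanin [7, Section 2.1], using Behrend's spheres.** If $h\ge2$, $m\ge1$ and $M\le h^{m-2}/m$, then $\{0,\dots,Q-1\}^M$ can be partitioned into at most $(3Q-2)\big(3(Q-1)^{m+1}h^m+1\big)\le 9Q^2(Qh)^m$ codes of distance at least 4.

For $d\ne4$, choose a prime $p\in[Q,2Q]$ and let $m$ be the least prime with $m\ge\log_pM$. Since $\log p=O(\log L)$, we have $\log_pM\to\infty$. The prime number theorem gives $m=(1+o(1))\log_pM$. Shorten the code of [6] to length $M$, and intersect its cosets with $\{0,\dots,Q-1\}^M\subseteq\mathbb F_p^M$. This gives the bound.

For $d=4$, use the second statement with $m=\lceil\sqrt L\rceil+2$ and $h=\lceil(mM)^{1/(m-2)}\rceil$. Then
$$\log N(4)\le\frac m{m-2}\log(mM)+m\log(2Q)+\log(9Q^2)=\log M+O(\sqrt L\log L).\qquad∎$$

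**Parts (a) and (b).** Take $D=2t\epsilon$. Let $\mathcal F$ be the family of all sparse sets, and let $G$ be its confusability graph. Adjacent sets are $D$-close by Section 5.1. Let adjacent sets $S,T$ both fit $C$, and fix error patterns that give them a common output.

Suppose a cell $Z$ contains no altered strand of $S$ or of $T$. Any $x\in S\cap Z$ then appears in the output, so it is the image of some $x'\in T$. By Property 3, $x'\in Z$. Hence $x'$ is unaltered and $x'=x$. By symmetry, $S\cap Z=T\cap Z$. So $S$ and $T$ differ in at most $2t$ cells, and Lemmas 7 and 8 with $d=2t+1$ prove (a).

Now suppose the errors are visible. The image of an altered strand of $T$ has length different from $L$, so it is also the image of an *altered* strand of $S$. These two strands lie in the same cell. Thus $S$ and $T$ can differ only in the at most $t$ cells that contain altered strands of $S$. Taking $d=t+1$ proves (b).

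**Part (c).** Here $k=1$. Take $D=2t\epsilon+1$. Let $\mathcal F$ be a largest class of sparse sets on which $\sum_{x\in S}x\in\mathbb F_2^L$ is constant. Then $|\mathcal F|\ge(1-o(1))2^{-L}|\mathcal X|$.

Let $S,T\in\mathcal F$ be confusable. Distinct strands of a sparse set are at distance greater than $R$, so no strands merge. Hence $S$ and $T$ lose the same number of strands, and their surviving strands are matched bijectively through the output.

At most $2t$ matched pairs are unequal, and their Hamming distances sum to at most $2t\epsilon$. If each set loses a strand, then equality of the two sums forces the two lost strands to be within Hamming distance $2t\epsilon$. Therefore $|S\setminus T|\le2t+1$, and $S,T$ are $D$-close.

If both fit $C$, each cell contains exactly one strand of each, so they differ in at most $2t+1$ cells. Lemmas 7 and 8 with $d=2t+2$ prove (c). ∎

## 8. What remains open

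We do not give efficient encoders or decoders. We do not know whether Corollary 3(a) holds for $\beta\ge1/2$, and we do not improve (1) for $s\ge2$.

For $t,\epsilon\ge2$ a gap remains for $(0,t,\epsilon)_{\mathbb S}$. When $\beta<1/2$, Theorem 2 shows that this gap is a question about ordinary ordered codes. That question contains a classical one. Let $e_1,\dots,e_p\in\mathbb F_2^L$ be distinct unit vectors. For $\epsilon\ge2$, an ordered code meets every translate of $\{e_1,\dots,e_p\}^M$ in a $p$-ary code of distance at least $2t+1$. Averaging over translates gives
$$r^{\rm ord}\ge\log\frac{p^M}{A_p(M,2t+1)}.$$
So redundancy $(t+o(1))\log M$ would imply that the leading term of the Hamming bound is attained over every fixed alphabet. This is open for $t\ge3$ [7].
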